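\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gth}{\theta}
\newcommand{\Gk}{\kappa}
\newcommand{\Bu}{\bm{u}}
\newcommand{\Bv}{\bm{v}}
\newcommand{\Bn}{\bm{n}}
\newcommand{\Br}{\bm{r}}
\newcommand{\Be}{\bm{e}}
\newcommand{\Bf}{\bm{f}}
\newcommand{\BB}{\bm{B}}
\newcommand{\BR}{\bm{R}}
\newcommand{\BGb}{\bm{\beta}}
\newcommand{\Om}{\Omega^{h,\epsilon}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\divS}{\operatorname{div}_S}

\begin{document}
\title{The rigidity of a shallow thin domain follows from integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Korn's first inequality in a thin domain of thickness $h$ and
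width $\epsilon$ that is clamped along its thin edge. Avetisyan,
Harutyunyan and Hovsepyan found that the best constant scales like
$\epsilon^2h^{-2}$ for $h\le\epsilon\le\sqrt h$, and like $h^{-1}$,
$\epsilon^{2/3}h^{-4/3}$ and $\epsilon h^{-3/2}$ for wider elliptic,
hyperbolic and parabolic domains. We give a short, self-contained proof.
The Korn interpolation inequality is obtained directly in the domain of
variable thickness from one explicit test function, with no harmonic
functions and no localization. Optimality in all four cases comes from an
Ansatz concentrated along one curve. The original argument tacitly uses
two conditions on the shape of the mid-surface, one for the hyperbolic
estimate and one for optimality. We state them and show by examples that
neither can be omitted.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:1}

Let $S\subset\mathbb R^3$ be a compact surface with unit normal $\Bn$, and
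let $h>0$ be small. A thin domain around $S$ consists of the points
$x+t\Bn(x)$ with $x\in S$ and $-g_1^h(x)<t<g_2^h(x)$, where the Lipschitz
functions $g_1^h,g_2^h$ obey
\begin{equation}
\label{1.1}
h\le g_1^h,\,g_2^h\le c_1h,\qquad |\nabla g_1^h|+|\nabla g_2^h|\le c_2h .
\end{equation}
In linear elasticity the rigidity of such a domain is measured by the best
constant $C_1$ in Korn's first inequality
\begin{equation}
\label{1.2}
\|\nabla\Bu\|_{L^2}^2\le C_1\|e(\Bu)\|_{L^2}^2,\qquad
e(\Bu)=\tfrac12(\nabla\Bu+\nabla\Bu^T),
\end{equation}
for displacements $\Bu$ that vanish on the thin edge. For a fixed surface,
$C_1$ scales like $h^{-3/2}$ in the parabolic case \cite{GH1,GH2}, and
like $h^{-4/3}$ and $h^{-1}$ in the hyperbolic and elliptic cases
\cite{H1}. Coordinate-free treatments are due to Yao \cite{Y1,Y2}, and a
nonlinear estimate for certain hyperbolic shells to Chen and Yao
\cite{CY}. Avetisyan, Harutyunyan and Hovsepyan \cite{AHH} determined
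$C_1$ for shallow domains, whose mid-surface has width
$\epsilon\in[h,1]$ in one principal direction. Our purpose is to give a
simpler proof of their result.

The longest step in \cite{AHH} is the Korn interpolation inequality, which
goes back to \cite{GH1}; see also \cite{H2}. It is proved on planar cross
sections, by replacing the normal displacement with a harmonic function
and invoking a sharp inequality for harmonic functions in thin rectangles.
Variable thickness is then reached through the localization argument of
Kohn and Vogelius \cite{KV}. The shortest proof of the interpolation
inequality known to us is that of \cite{Y1}, for a fixed surface and
constant thickness. It avoids cross sections, but it needs the harmonic
replacement, a weighted Caccioppoli estimate and a Hardy-type inequality.

We use none of these tools, and we assume no form of Korn's inequality.
Rescale the normal variable to $s\in(0,1)$ and let $w=\Bu\cdot\Bn$. We
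test the transverse shear strain with the tangential gradient of
\begin{equation}
\label{1.3}
\psi(s)=w(s)-|1-2s|\,w(2s\bmod 1).
\end{equation}
This function vanishes on both faces of the domain, so we can integrate by
parts across the thickness. The subtracted term has at most half the
squared $L^2$ norm of $w$, and the same holds for its tangential gradient,
so nothing is lost near the faces. Testing with a cut-off in the thickness
is a known device for plates, see \cite{BCN}, but it controls only an
inner layer, and the estimate must then be spread by Korn's inequality on
small cells. The use of dilated copies of the displacement has a precedent
in Nitsche's extension operator \cite{N}. We have not found the test
function \eqref{1.3} in the literature.

The reduction to estimates on the mid-surface is the scheme of
\cite{GH2,H1,AHH}. The estimates in Section~\ref{sub:3.3} are theirs too,
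shortened by working with contravariant components. For optimality we use
the usual Kirchhoff--Love fields. In \cite{AHH} these are built from an
Ansatz of Tovstik and Smirnov \cite{TS}, which requires solving an
equation for the phase, and from two families of solutions of a membrane
equation in the parabolic case. We instead concentrate the field along one
curve, as was done for circular cylinders in \cite{GH1}. This needs at
most one ordinary differential equation, and only one derivative of the
curvatures.

\section{Main results}
\label{sec:2}

The setting is that of \cite{AHH}. The regular $C^3$ surface $S$ is
parametrized in principal coordinates by $\Br(\Gth,z)$ over
$E=\{0\le\Gth\le1,\ z_1(\Gth)\le z\le z_2(\Gth)\}$, where
\begin{equation}
\label{2.1}
z_1\ge0,\qquad \epsilon\le z_2-z_1\le c_3\epsilon .
\end{equation}
We take $z_1,z_2$ Lipschitz so that traces make sense; their Lipschitz
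constants do not enter the estimates. A comma denotes a partial
derivative. Put $A_\Gth=|\Br_{,\Gth}|$ and $A_z=|\Br_{,z}|$, and define
the principal curvatures by $\Bn_{,\Gth}=\Gk_\Gth\Br_{,\Gth}$ and
$\Bn_{,z}=\Gk_z\Br_{,z}$. We assume that on $E$
\begin{equation}
\label{2.2}
A_\Gth,A_z\ge a>0,\quad
\|A_\Gth\|_{W^{2,\infty}}+\|A_z\|_{W^{2,\infty}}\le A,\quad
\|\Gk_\Gth\|_{W^{1,\infty}}+\|\Gk_z\|_{W^{1,\infty}}\le k .
\end{equation}
The thin domain $\Om$ is parametrized by $\Br+t\Bn$ with $(\Gth,z)\in E$
and $-g_1^h<t<g_2^h$, where \eqref{1.1} holds. The space $V^{h,\epsilon}$
consists of the fields in $H^1(\Om,\mathbb R^3)$ that vanish on the part
of the boundary lying over $\partial E$. Given $K>0$, we call $S$
\begin{itemize}
\item \emph{elliptic} if $\Gk_\Gth\Gk_z>0$ and $|\Gk_\Gth|,|\Gk_z|\ge K$,
\item \emph{hyperbolic} if $\Gk_\Gth\Gk_z<0$ and $|\Gk_\Gth|,|\Gk_z|\ge K$,
\item \emph{parabolic} if $\Gk_z=0$ and $|\Gk_\Gth|\ge K$.
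\end{itemize}

Two more conditions will appear. On a hyperbolic surface the asymptotic
lines solve $d\Gth/dz=\pm\nu$, where
$\nu=(A_z/A_\Gth)\sqrt{-\Gk_z/\Gk_\Gth}$. For the hyperbolic estimate, and
only there, we assume that the strip runs across these lines: for some
Lipschitz function $\zeta(\Gth)$ and some $c_4\ge1$,
\begin{equation}
\label{2.3}
|z-\zeta(\Gth)|\le c_4\epsilon,\qquad \nu|\zeta'(\Gth)|\le1-1/c_4
\qquad\text{on }E .
\end{equation}
For optimality, and only there, we assume that
\begin{equation}
\label{2.4}
E\text{ contains a coordinate square of side }\epsilon/c_5 .
\end{equation}
The positive constants $C,c,h_0,\epsilon_0,\delta_0$ depend only on
$a,A,k,c_1,c_2,c_3$, and on $K,c_4,c_5$ where these are assumed. We say
that an inequality of the form \eqref{1.2} is \emph{optimal} if, for every
$h<h_0$ and every $\epsilon$ in the stated range, some nonzero
$\Bu\in V^{h,\epsilon}$ satisfies the reverse inequality with $c$ in place
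of $C$.

\begin{theorem}
\label{th:2.1}
Let $h<h_0$ and $\epsilon\in[h,\sqrt h]$. Whatever the curvature of $S$,
every $\Bu\in V^{h,\epsilon}$ satisfies
\begin{equation}
\label{2.5}
\|\nabla\Bu\|_{L^2(\Om)}^2\le\frac{C\epsilon^2}{h^2}\|e(\Bu)\|_{L^2(\Om)}^2 .
\end{equation}
Under \eqref{2.4} this is optimal.
\end{theorem}

\begin{theorem}
\label{th:2.2}
Let $h<h_0$, $\epsilon\in[\sqrt h,1]$ and $\Bu\in V^{h,\epsilon}$.
\begin{itemize}
\item[(a)] If $S$ is elliptic and $\epsilon<\epsilon_0$, then
\begin{equation}
\label{2.6}
\|\nabla\Bu\|_{L^2(\Om)}^2\le\frac{C}{h}\|e(\Bu)\|_{L^2(\Om)}^2 .
\end{equation}
\item[(b)] If $S$ is hyperbolic and \eqref{2.3} holds, then
\begin{equation}
\label{2.7}
\|\nabla\Bu\|_{L^2(\Om)}^2\le\frac{C\epsilon^{2/3}}{h^{4/3}}
\|e(\Bu)\|_{L^2(\Om)}^2 .
\end{equation}
\item[(c)] If $S$ is parabolic, then
\begin{equation}
\label{2.8}
\|\nabla\Bu\|_{L^2(\Om)}^2\le\frac{C\epsilon}{h^{3/2}}
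\|e(\Bu)\|_{L^2(\Om)}^2 .
\end{equation}
\end{itemize}
Under \eqref{2.4} all three inequalities are optimal.
\end{theorem}

\begin{remark}
\label{rem:2.3}
\rm These are Theorems 2.1 and 2.2 of \cite{AHH}, except that \eqref{2.3}
and \eqref{2.4} are not listed there. Both are used in the proofs there.
The step from (3.35) to (3.36) in \cite{AHH} treats $e^{cz/\epsilon}$ as
comparable to a constant on $E$, which is \eqref{2.3} with $\zeta$
constant. The profile in (4.3) of \cite{AHH} needs the room provided by
\eqref{2.4}. Section~\ref{sec:5} shows that, with \eqref{2.1} as the only
condition on $E$, both \eqref{2.7} and the optimality claims are false.
Conditions \eqref{2.3} and \eqref{2.4} hold if $|z_1'|\le C\epsilon$, in
particular for rectangles. For \eqref{2.4} it is enough that $|z_1'|\le C$.
\end{remark}

\section{Preliminaries and lower bounds}
\label{sec:3}

We write $X\lesssim Y$ for $X\le CY$, and $X=O(Y)$ for $|X|\le CY$. Set
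\[
g=g_1^h+g_2^h,\qquad \rho=A_\Gth/A_z,\qquad J=A_\Gth A_z,\qquad
H=\Gk_\Gth+\Gk_z .
\]
We replace $t$ by the variable $s\in(0,1)$ given by $t=sg-g_1^h$, and
regard all fields as functions on $Q=(0,1)\times E$. Derivatives in $\Gth$
and $z$ are taken at fixed $s$. Unless marked otherwise, integrals and the
$L^2$ norm $\|\cdot\|$ are over $Q$ with the measure $ds\,d\Gth\,dz$. By
\eqref{1.1}, $g$ is comparable to $h$ and
\begin{equation}
\label{3.1}
|t|+|t_{,\Gth}|+|t_{,z}|\lesssim h .
\end{equation}

Let $\BB$ be the matrix whose columns are $g^{-1}\Bu_{,s}$,
$A_\Gth^{-1}\Bu_{,\Gth}$ and $A_z^{-1}\Bu_{,z}$, written in the
orthonormal frame $\Bn$, $\Be_\Gth=\Br_{,\Gth}/A_\Gth$,
$\Be_z=\Br_{,z}/A_z$. Put
\[
N=\|\BB\|,\qquad D=\|\BB^{sym}\| .
\]
We first prove \eqref{2.5}--\eqref{2.8} with $N$ and $D$ in place of the
norms of $\nabla\Bu$ and $e(\Bu)$. Section~\ref{sub:3.4} shows that this
is enough.

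Write $\Bu=w\Bn+\Bv$ with $\Bv=p\,\Br_{,\Gth}+q\,\Br_{,z}$, so that
$|\Bv|$ is comparable to $|p|+|q|$. With
$\Pi=\operatorname{diag}(\Gk_\Gth,\Gk_z)$ and $\nabla_S$ the covariant
gradient on $S$,
\begin{equation}
\label{3.2}
\BB=\begin{bmatrix}
g^{-1}w_{,s} & (\nabla_Sw-\Pi\Bv)^T\\[1ex]
g^{-1}\Bv_{,s} & \nabla_S\Bv+w\Pi
\end{bmatrix}.
\end{equation}
Let $\gamma$ be the symmetric part of the lower right block. Using the
derivatives of $|\Br_{,\Gth}|^2=A_\Gth^2$, $|\Br_{,z}|^2=A_z^2$ and
$\Br_{,\Gth}\cdot\Br_{,z}=0$, we find
\begin{equation}
\label{3.3}
\begin{aligned}
\gamma_{\Gth\Gth}&=\frac{(A_\Gth p)_{,\Gth}+A_{\Gth,z}q}{A_\Gth}+\Gk_\Gth w
   =p_{,\Gth}+\Gk_\Gth w+O(|\Bv|),\\
\gamma_{zz}&=\frac{(A_zq)_{,z}+A_{z,\Gth}p}{A_z}+\Gk_zw
   =q_{,z}+\Gk_zw+O(|\Bv|),\\
2\gamma_{\Gth z}&=\rho\,p_{,z}+\rho^{-1}q_{,\Gth}.
\end{aligned}
\end{equation}
In particular $\tr\gamma=\divS\Bv+Hw$, where
$J\divS\Bv=(Jp)_{,\Gth}+(Jq)_{,z}$. The Codazzi equations
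$(A_\Gth\Gk_\Gth)_{,z}=\Gk_zA_{\Gth,z}$ and
$(A_z\Gk_z)_{,\Gth}=\Gk_\Gth A_{z,\Gth}$ show that
\begin{equation}
\label{3.4}
(A_\Gth\Gk_\Gth)_{,z}=0,\qquad \gamma_{zz}=A_z^{-1}(A_zq)_{,z}
\qquad\text{if $S$ is parabolic.}
\end{equation}

By density, in this section we may take $w,p,q$ smooth on $\overline Q$
and zero near $[0,1]\times\partial E$. We will use two elementary facts.
The first is Poincar\'e's inequality in $z$: for $F$ vanishing over
$\partial E$,
\begin{equation}
\label{3.5}
\|F\|\le c_3\epsilon\|F_{,z}\| .\qquad\text{In particular,}\quad
\|w\|+\|\Bv\|\lesssim\epsilon N .
\end{equation}
The second comes from squaring the last line of \eqref{3.3} and using
$\int p_{,z}q_{,\Gth}=\int p_{,\Gth}q_{,z}$:
\begin{equation}
\label{3.6}
\|\rho\,p_{,z}\|^2+\|\rho^{-1}q_{,\Gth}\|^2+2\int p_{,\Gth}q_{,z}
=4\|\gamma_{\Gth z}\|^2\le4D^2 .
\end{equation}

\subsection{Ansatz-free lower bounds: the interpolation inequality}
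\label{sub:3.1}

\begin{lemma}
\label{lem:3.1}
For $h<h_0$, $\epsilon\in[h,1]$ and $\Bu\in V^{h,\epsilon}$,
\begin{equation}
\label{3.7}
N^2\lesssim\frac{\|w\|D}{h}+\|\Bv\|^2+D^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $G=\|\nabla_Sw\|$. By \eqref{3.3}, the norms of $p_{,\Gth}$ and
$q_{,z}$ are $O(D+\|\Bu\|)$. By \eqref{3.6}, so are those of $p_{,z}$ and
$q_{,\Gth}$. This bounds the lower right block of \eqref{3.2}. The first
row, and hence the first column, has norm $O(G+D+\|\Bv\|)$. Since
$\|w\|\lesssim G$ by \eqref{3.5}, we get $N\lesssim G+D+\|\Bv\|$. It
remains to estimate $G$.

For a scalar or vector function $F$ on $[0,1]$ define
\[
(LF)(s)=\begin{cases}
(1-2s)F(2s),&0\le s\le\frac12,\\
(2s-1)F(2s-1),&\frac12\le s\le1.
\end{cases}
\]
Then $LF=F$ at $s=0$ and $s=1$, both formulas give zero at $s=\frac12$,
and
\begin{equation}
\label{3.8}
\int_0^1|LF|^2ds=\frac12\int_0^1\big((1-s)^2+s^2\big)|F|^2ds
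\le\frac12\int_0^1|F|^2ds .
\end{equation}
Let $\psi=w-Lw$, with $L$ acting in $s$. This is a Lipschitz function that
vanishes on all of $\partial Q$. The operator $L$ commutes with
$\nabla_S$, and $\|w_{,s}\|\lesssim hD$ by \eqref{3.2}. Therefore
\begin{equation}
\label{3.9}
\|\psi\|\lesssim\|w\|,\qquad\|\nabla_S\psi\|\lesssim G,\qquad
\|\psi_{,s}\|\lesssim\|w\|+hD .
\end{equation}
Moreover, \eqref{3.8} and the Cauchy--Schwarz inequality give, for each
$(\Gth,z)$,
\[
\int_0^1\nabla_Sw\cdot\nabla_S\psi\,ds\ge
\Big(1-\frac1{\sqrt2}\Big)\int_0^1|\nabla_Sw|^2ds .
\]
By \eqref{3.2}, the field $\Bf=\nabla_Sw+g^{-1}\Bv_{,s}$ satisfies
$\|\Bf\|\lesssim D+\|\Bv\|$. We multiply the last display by $gJ$, which
does not depend on $s$, and integrate over $E$:
\[
hG^2\lesssim\int gJ\,\nabla_Sw\cdot\nabla_S\psi
=\int gJ\,\Bf\cdot\nabla_S\psi-\int J\,\Bv_{,s}\cdot\nabla_S\psi .
\]
In the last term we integrate by parts along $S$, and then in $s$:
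\[
-\int J\,\Bv_{,s}\cdot\nabla_S\psi
=\int J\psi\,(\tr\gamma-Hw)_{,s}
=-\int J\big(\psi_{,s}\tr\gamma+H\psi w_{,s}\big).
\]
By \eqref{3.9} this is $O(\|w\|D+hD^2)$. Hence
$G^2\lesssim(D+\|\Bv\|)G+\|w\|D/h+D^2$, and Young's inequality gives
\eqref{3.7}.
\end{proof}

\subsection{Ansatz-free lower bound: Theorem~\ref{th:2.1}}
\label{sub:3.2}

Inserting \eqref{3.5} in \eqref{3.7} gives
$N^2\lesssim(\epsilon/h)ND+\epsilon^2N^2+D^2$. Since $\epsilon^2\le h$,
the middle term can be absorbed for small $h$. Since $\epsilon/h\ge1$, we
conclude that $N\lesssim(\epsilon/h)D$.

\subsection{Ansatz-free lower bounds: Theorem~\ref{th:2.2}}
\label{sub:3.3}

By homogeneity it suffices to bound $N$ when $D\le1$. Put $M=1+\|w\|$. In
each case we will show that $\|\Bv\|^2\lesssim M$, so that
Lemma~\ref{lem:3.1} reads
\begin{equation}
\label{3.10}
N^2\lesssim M/h .
\end{equation}
In all three cases $\Gk_\Gth$ has one sign and $|\Gk_\Gth|\ge K$.
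Multiplying the first line of \eqref{3.3} by $w$ and integrating by parts
gives $\|w\|^2\lesssim\|p\|\|w_{,\Gth}\|+\|w\|(1+\|\Bv\|)$. By \eqref{3.2}
and \eqref{3.5} we have $\|w_{,\Gth}\|+\|w\|\lesssim N$, and so
\begin{equation}
\label{3.11}
M^2\lesssim1+\|\Bv\|N .
\end{equation}

\medskip
\noindent\textbf{Positive Gaussian curvature.}
By \eqref{3.3},
$p_{,\Gth}q_{,z}\ge\frac12K^2w^2-C(|\gamma|^2+|\Bv|^2)$. Thus \eqref{3.6}
yields $\|p_{,z}\|+\|w\|\lesssim1+\|\Bv\|$, and \eqref{3.3} then yields
the same bound for $\|q_{,z}\|$. By \eqref{3.5},
$\|\Bv\|\le C\epsilon(1+\|\Bv\|)$. For $\epsilon<\epsilon_0$ it follows
that $\|\Bv\|\le1$ and $M\lesssim1$. Now \eqref{3.10} gives
$N^2\lesssim h^{-1}$.

\medskip
\noindent\textbf{Negative Gaussian curvature.}
Let $\mu=-\Gk_z/\Gk_\Gth=\rho^2\nu^2$, which is Lipschitz and comparable
to $1$. Eliminating $w$ from \eqref{3.3} leaves
\[
\rho^2p_{,z}+q_{,\Gth}=O(|\gamma|),\qquad
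q_{,z}+\mu p_{,\Gth}=O(|\gamma|+|\Bv|).
\]
We multiply these by $2\mu p$ and $2q$ and add:
\[
(\mu\rho^2p^2+q^2)_{,z}+(2\mu pq)_{,\Gth}=O(|\Bv||\gamma|+|\Bv|^2).
\]
Now integrate against $\omega=e^{-\lambda(z-\zeta(\Gth))/\epsilon}$, where
$\lambda>0$. The left side becomes
\[
\frac\lambda\epsilon\int\omega\,\big(\mu\rho^2p^2+q^2-2\zeta'\mu pq\big),
\]
and $|2\zeta'\mu pq|\le\nu|\zeta'|(\mu\rho^2p^2+q^2)$. By \eqref{2.3},
therefore,
\[
\frac\lambda\epsilon\int\omega|\Bv|^2\le
C\int\omega\,(|\Bv||\gamma|+|\Bv|^2)
\]
with $C$ independent of $\lambda$. Take $\lambda=2C$. As $\epsilon\le1$,
the last term is absorbed, and $\omega$ is comparable to $1$ by
\eqref{2.3}. Hence $\|\Bv\|\lesssim\epsilon$. From \eqref{3.10},
\eqref{3.11} and $\epsilon\ge\sqrt h$ we get
$M^2\lesssim\epsilon h^{-1/2}M^{1/2}$. So
$M\lesssim\epsilon^{2/3}h^{-1/3}$ and $N^2\lesssim\epsilon^{2/3}h^{-4/3}$.

\medskip
\noindent\textbf{Zero Gaussian curvature.}
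By \eqref{3.4}, and \eqref{3.5} applied to $A_zq$, we have
$\|q\|\lesssim\epsilon$ and $\|q_{,z}\|\lesssim1$. Then \eqref{3.6},
\eqref{3.3} and \eqref{3.5} give
\[
\|p_{,z}\|^2\lesssim1+\|p_{,\Gth}\|\lesssim M+\|\Bv\|\lesssim M+\|p_{,z}\| .
\]
Thus $\|p_{,z}\|^2\lesssim M$ and $\|\Bv\|^2\lesssim\epsilon^2M$. From
\eqref{3.10}, \eqref{3.11} and $\epsilon\ge\sqrt h$ we get
$M^2\lesssim\epsilon h^{-1/2}M$. So $M\lesssim\epsilon h^{-1/2}$ and
$N^2\lesssim\epsilon h^{-3/2}$.

\subsection{Passage from $\BB$ to $\nabla\Bu$}
\label{sub:3.4}

By \eqref{3.1}, the map $\BR=\Br+t\Bn$ from $Q$ to $\Om$ satisfies
\[
g^{-1}\BR_{,s}=\Bn,\qquad A_\Gth^{-1}\BR_{,\Gth}=\Be_\Gth+O(h),\qquad
A_z^{-1}\BR_{,z}=\Be_z+O(h).
\]
Its Jacobian is thus comparable to $h$, and the chain rule gives
$|\BB-\nabla\Bu|\lesssim h|\nabla\Bu|$. Consequently, for small $h$ and
$\Bu\ne0$,
\begin{equation}
\label{3.12}
\frac DN+h\ \lesssim\
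\frac{\|e(\Bu)\|_{L^2(\Om)}}{\|\nabla\Bu\|_{L^2(\Om)}}+h
\ \lesssim\ \frac DN+h .
\end{equation}
Each of the four lower bounds for $D/N$ obtained above is at least
$ch^{3/4}$, so the term $h$ can be absorbed. This proves
\eqref{2.5}--\eqref{2.8}.\qed

\section{Ans\"atze realizing the upper bounds}
\label{sec:4}

All four upper bounds come from the next lemma.

\begin{lemma}
\label{lem:4.1}
Let $h<h_0$, $0<\delta\le\ell\le1$ and $\delta\le\delta_0$. Suppose that
$E$ contains the set
\[
T=\{|z-z_0|\le\ell,\ |\Gth-\sigma(z)|\le\delta\},
\]
and that we are in one of the following cases:
\begin{itemize}
\item $m=0$, $S$ is arbitrary and $\sigma$ is constant;
\item $m=1$, $S$ is hyperbolic and $\sigma'(z)=\nu(\sigma(z),z)$;
\item $m=2$, $S$ is parabolic and $\sigma$ is constant.
\end{itemize}
Then some nonzero $\Bu\in V^{h,\epsilon}$ satisfies
\begin{equation}
\label{4.1}
\frac{\|e(\Bu)\|_{L^2(\Om)}}{\|\nabla\Bu\|_{L^2(\Om)}}\lesssim
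\frac{\delta^{m+1}}{\ell^m}+\frac h\delta .
\end{equation}
\end{lemma}

\begin{proof}
Fix a nonzero $\varphi\in C_c^\infty(-b,b)$, where $b=1$ if $m\le1$ and
$b=\min(1,aK)$ if $m=2$. On $T$ put $\chi=\varphi((z-z_0)/\ell)$ and
\[
\xi=\frac{\Gth-\sigma(z)}\delta\quad(m\le1),\qquad
\xi=\frac1\delta\int_\sigma^\Gth A_\Gth\Gk_\Gth\,d\Gth\quad(m=2).
\]
For $m=2$, $\xi$ does not depend on $z$, by \eqref{3.4}. For $m=1$,
$\sigma'$ and $\sigma''$ are bounded because $\nu$ is bounded and
Lipschitz. In every case $|\xi_{,\Gth}|\ge b/\delta$, and the first and
second derivatives of $\xi$ are $O(1/\delta)$. Define a field
$w\Bn+\Bv$ on the mid-surface by $w=\varphi^{(m)}(\xi)\chi$ and
\[
\begin{array}{lll}
m=0:& p=0,& q=0;\\[1ex]
m=1:& p=-\delta\Gk_\Gth\varphi(\xi)\chi,& q=\rho^2\sigma'p;\\[1ex]
m=2:& p=-\delta\varphi'(\xi)\dfrac{\chi}{A_\Gth},&
q=\delta^2\varphi(\xi)Y,\qquad
Y=\dfrac{\rho^2}{A_\Gth\Gk_\Gth}\Big(\dfrac{\chi}{A_\Gth}\Big)_{,z}.
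\end{array}
\]
These functions vanish near $\partial T$, and we extend them by zero. By
\eqref{2.2}, $|Y|+|Y_{,\Gth}|\lesssim\ell^{-1}$ and
$|Y_{,z}|\lesssim\ell^{-2}$. In all cases, then,
\begin{equation}
\label{4.2}
|\nabla_S^jw|\lesssim\delta^{-j}\ \ (j=0,1,2),\qquad
|\Bv|\lesssim\delta,\qquad|\nabla_S\Bv|\lesssim1 .
\end{equation}
Changing the variable $\Gth$ to $\xi$ also shows that
$\|w_{,\Gth}\|\ge c\,\delta^{-1}|T|^{1/2}$.

We claim that the strain \eqref{3.3} of this field satisfies
\begin{equation}
\label{4.3}
|\gamma|\lesssim(\delta/\ell)^m .
\end{equation}
For $m=0$ this is clear. For $m=1$ we have, up to errors $O(\delta/\ell)$,
\[
p_{,\Gth}=-\Gk_\Gth w,\qquad p_{,z}=\sigma'\Gk_\Gth w,\qquad
q_{,\Gth}=-\rho^2\sigma'\Gk_\Gth w,\qquad
q_{,z}=\rho^2(\sigma')^2\Gk_\Gth w .
\]
On $T$ we have $\sigma'=\nu+O(\delta)$, and $\rho^2\nu^2\Gk_\Gth=-\Gk_z$.
So the leading terms cancel in all three lines of \eqref{3.3}. For $m=2$
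we have $(A_\Gth p)_{,\Gth}=-A_\Gth\Gk_\Gth w$ and
$\rho^2p_{,z}+q_{,\Gth}=\delta^2\varphi(\xi)Y_{,\Gth}$. With \eqref{3.4}
this gives
\[
\gamma_{\Gth\Gth}=\frac{A_{\Gth,z}q}{A_\Gth},\qquad
\gamma_{\Gth z}=\frac{\delta^2\varphi(\xi)Y_{,\Gth}}{2\rho},\qquad
\gamma_{zz}=\frac{\delta^2\varphi(\xi)(A_zY)_{,z}}{A_z},
\]
and each of these is $O(\delta^2/\ell^2)$. This proves \eqref{4.3}.

Finally, let $\BGb=\nabla_Sw-\Pi\Bv$ and $\Bu=w\Bn+\Bv-t\BGb$. This is a
Lipschitz field in $V^{h,\epsilon}$. Since $t_{,s}=g$, formula \eqref{3.2}
gives
\[
\BB=\begin{bmatrix}
0&(\BGb+t\Pi\BGb)^T\\[1ex]
-\BGb&\nabla_S\Bv+w\Pi-\nabla_S(t\BGb)
\end{bmatrix}.
\]
By \eqref{3.1}, \eqref{4.2} and \eqref{4.3},
\[
D\lesssim\big((\delta/\ell)^m+h\delta^{-2}\big)|T|^{1/2},\qquad
N\ge\|\BGb\|\ge(c\,\delta^{-1}-C\delta)|T|^{1/2}.
\]
For $\delta\le\delta_0$, \eqref{4.1} now follows from \eqref{3.12}.
\end{proof}

Assume \eqref{2.4}. Let the curve $\Gth=\sigma(z)$ pass through the center
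of the square at $z=z_0$, and take $\ell=c\epsilon$. As $\nu$ is bounded
and Lipschitz, we can fix $c\le1$ so small that $\sigma$ exists for
$|z-z_0|\le\ell$ and $T$ lies in the square for every $\delta\le\ell$. It
remains to choose $\delta$. Both choices below satisfy
$\delta\le h^{1/4}$, hence $\delta\le\delta_0$ for small $h$.

\subsection{The regime $\epsilon\in[h,\sqrt h]$}

Take $m=0$ and $\delta=\ell$. The right side of \eqref{4.1} is
$O(\epsilon+h/\epsilon)=O(h/\epsilon)$. Thus \eqref{2.5} is optimal, and
Theorem~\ref{th:2.1} is proved.\qed

\subsection{The regime $\epsilon\in[\sqrt h,1]$}

Take $m=0,1,2$ in the elliptic, hyperbolic and parabolic cases
respectively, and $\delta=c(h\epsilon^m)^{1/(m+2)}$. Then $\delta\le\ell$
because $h\le\epsilon^2$, and the right side of \eqref{4.1} is
$O(h/\delta)$. The best constant in \eqref{1.2} is therefore at least a
multiple of $\delta^2/h^2$, that is, of $h^{-1}$,
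$\epsilon^{2/3}h^{-4/3}$ and $\epsilon h^{-3/2}$ respectively.
Theorem~\ref{th:2.2} is proved.\qed

\section{Rigidity without the conditions on the patch}
\label{sec:5}

The following examples justify Remark~\ref{rem:2.3}. In both,
$g_1^h=g_2^h=h$, and the parameters $a,A,k,K,c_1,c_2,c_3$ do not depend on
$h$.

\medskip
\noindent\textbf{Without \eqref{2.3}, inequality \eqref{2.7} fails.}
On the catenoid $\Br=(\cosh z\cos\Gth,\cosh z\sin\Gth,z)$ we have
$A_\Gth=A_z$ and $\Gk_\Gth=-\Gk_z$, so $\nu=1$. Take $z_1=\Gth$,
$z_2=\Gth+\epsilon$ and $\epsilon=h^{1/3}$. This strip follows an
asymptotic line. For small $h$, Lemma~\ref{lem:4.1} applies with
\[
m=1,\qquad\sigma(z)=z-\epsilon/2,\qquad z_0=1/2,\qquad\ell=1/4,\qquad
\delta=\epsilon/2 .
\]
The right side of \eqref{4.1} is $O(h^{2/3})$, so the best constant in
\eqref{1.2} is at least $ch^{-4/3}$. Inequality \eqref{2.7} would bound it
by $Ch^{-10/9}$. Here $\zeta=z_1$ has $\nu|\zeta'|=1$, so the bound
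$1-1/c_4$ in \eqref{2.3} cannot be relaxed to $1$.

\medskip
\noindent\textbf{Without \eqref{2.4}, optimality fails.}
On a fixed surface of any of the three types take
$z_1=\epsilon(1+\sin(\Gth/h))$, $z_2=z_1+\epsilon$ and $\epsilon=\sqrt h$.
Every segment $z=\mathrm{const}$ contained in $E$ is shorter than
$2\pi h$. Poincar\'e's inequality in $\Gth$ gives $\|\Bu\|\lesssim hN$,
and Lemma~\ref{lem:3.1} then gives $N\lesssim D$. By \eqref{3.12} the best
constant in \eqref{1.2} stays bounded as $h\to0$, whereas all four
constants in \eqref{2.5}--\eqref{2.8} equal $C/h$.

\end{document}
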